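\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Com}{\mathcal C}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Inf}{\operatorname{I}}

\title[Torsion balls and growth in soluble groups]{Torsion balls and growth in soluble groups of small derived length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct infinite soluble groups of derived length three with arbitrarily large balls of torsion elements, which answers a question of Bartholdi and Cornulier. This length is optimal. We also show that the entropy of a group of derived length three can be bounded below in terms of a Mahler measure, except possibly in one polycyclic case. This is a partial answer to a problem of Breuillard and Varj\'u.
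\end{abstract}

\maketitle

\section{Introduction}

Let $\Sol_r$ be the class of finitely generated soluble groups of derived length at most $r$. An infinite group in $\Sol_r$ has an element of infinite order, and it contains a free semigroup of rank two unless it is virtually nilpotent \cite{Ros74}. For $r=2$ such elements can often be found close to the identity, whatever the generating set. The ball of radius $4$ in an infinite metabelian group contains an element of infinite order. If the group is not polycyclic, then the ball of radius $3$ contains a basis of a free semigroup of rank two \cite{Bre07}.

Answering a question of Breuillard, Bartholdi and Cornulier \cite{BC06} found infinite soluble groups with arbitrarily large balls of torsion elements. Their groups come in three kinds: virtually abelian, polycyclic of exponential growth, and non-polycyclic. They converge to the Grigorchuk group in the space of marked groups, so their derived lengths tend to infinity. Bartholdi and Cornulier asked whether such examples exist with a fixed derived length \cite[Remark 2(2)]{BC06}. We show that they do, and we find the least possible length for each kind.

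For a group $G$ generated by a finite set $S$, let $B_S(n)$ be the set of products of at most $n$ elements of $S^{\pm1}$.

\begin{Atheorem}[Th.~\ref{ThTorsion} and Prop.~\ref{PropOptimal}]\label{ThA}
Let $m\ge2$ and $n\ge1$. In each of the classes below there is a group $G$, generated by a set $S$ of $m$ elements, in which any $m-1$ elements of $B_S(n)$ generate a finite subgroup:
\begin{itemize}
\item[$(i)$] infinite virtually abelian groups in $\Sol_3$;
\item[$(ii)$] polycyclic groups of exponential growth in $\Sol_4$;
\item[$(iii)$] non-polycyclic groups in $\Sol_4$.
\end{itemize}
In particular $B_S(n)$ consists of torsion elements. For $n\ge4$, none of the three derived lengths can be lowered.
\end{Atheorem}

The remark of Bartholdi and Cornulier mentions two other restrictions. For linear groups of fixed dimension there are no such examples, by work of Breuillard \cite{Bre11}. For soluble groups with a fixed number of generators and a fixed exponent on the ball there are none either. We deduce this from Zelmanov's theorem in Proposition~\ref{PropExponent}.

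The same construction shows that the bound on free semigroups also fails in derived length three.

\begin{Atheorem}[Th.~\ref{ThSemigroup}]\label{ThB}
Let $m\ge3$ and $n\ge1$. There is a group $G\in\Sol_3$ of exponential growth, generated by a set $S$ of $m$ elements, in which any $m-1$ elements of $B_S(n)$ generate a virtually abelian subgroup. It can be chosen polycyclic or non-polycyclic. In particular no two elements of $B_S(n)$ freely generate a free semigroup.
\end{Atheorem}

We turn to the \emph{entropy}
$$h(G,S)=\lim_{n\to\infty}\frac1n\log|B_S(n)|,\qquad h(G)=\inf_S h(G,S).$$
Osin \cite{Osi03} proved that $h(G)>0$ for every soluble group of exponential growth. There is no common positive lower bound for all these groups \cite{BC06}. Breuillard and Varj\'u asked whether there is one for those in $\Sol_r$, or at least a bound in terms of $r$ and of the Mahler measure $M(\lambda)$ of some algebraic number which is not a root of unity \cite[Section 5, Problems 1 and 2]{BV20}. A bound of the first kind implies Lehmer's conjecture already for $r=2$ \cite[Section 7]{Bre07}. For $r=2$ a bound of the second kind follows from \cite{Bre07,BV20}, by looking at the subgroup generated by two short elements. Theorem~\ref{ThB} shows that this method cannot work for $r=3$. We nevertheless obtain the following.

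\begin{Atheorem}[Th.~\ref{ThAffine} and Cor.~\ref{CorThree}]\label{ThC}
Let $G\in\Sol_3$. Then at least one of the following holds:
\begin{itemize}
\item[$(i)$] there is a non-zero algebraic number $\lambda$, not a root of unity, such that
$$h(G)\ge\frac1{440}\log M(\lambda)$$
or such an inequality holds for each $h(G,S)$ with $\lambda$ depending on $S$;
\item[$(ii)$] $G$ is polycyclic, and both $G'$ and $G/G''$ are virtually nilpotent.
\end{itemize}
\end{Atheorem}

Hence Lehmer's conjecture is equivalent to the existence of a positive lower bound for the entropy of the groups in $\Sol_3$ which do not satisfy $(ii)$. Theorem~\ref{ThC} does not settle the problem of Breuillard and Varj\'u. Some groups of exponential growth satisfy $(ii)$ (Remark~\ref{RemOpen}), and we leave them open, together with the general case $r\ge4$.

Section~\ref{SecBack} fixes the notation and recalls the results that we quote. In Section~\ref{SecTorsion} we prove Theorems~\ref{ThA} and~\ref{ThB}, by labelling a few edges of a discrete torus whose positions satisfy no small linear relation. Section~\ref{SecEntropy} contains the proof of Theorem~\ref{ThC}. It combines an estimate for random sums of powers of an algebraic number (Subsection~\ref{SubSums}) with a lemma on conjugates of commutators (Subsection~\ref{SubComm}). The lemma shows that if words of length $k$ are needed to witness exponential growth, then about $k$ witnesses can be used at once (Subsection~\ref{SubBound}).

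\section{Notations and background}\label{SecBack}

\subsection{Words}
We write $[x,y]=xyx^{-1}y^{-1}$, and we denote by $G'$, $G''$ and $G^{(i)}$ the terms of the derived series of $G$. The length of an element $w$ of a free group is $|w|$.

\subsection{Affine groups}
For a field $K$, let $\Aff(K)$ be the group of maps $x\mapsto\zeta x+y$ with $\zeta\in K^\times$ and $y\in K$. We call $\zeta$ the \emph{multiplier}. The multiplier is a homomorphism to $K^\times$, and a map whose multiplier is not $1$ has a unique fixed point. If $f_0,\dots,f_{N-1}$ have the same multiplier $\zeta$ and $f_t$ fixes $x_t$, then
\begin{equation}\label{EqProduct}
f_0f_1\cdots f_{N-1}(0)=(1-\zeta)\sum_{t<N}x_t\zeta^t.
\end{equation}
We say that a subgroup of $\Aff(K)$ is \emph{non-elementary} if it fixes no point of $K$ and one of its multipliers has infinite order. A finitely generated subgroup which fails either condition is virtually abelian. We can thus state a result of Groves, in the form proved by Breuillard, as follows.

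\begin{proposition}[{\cite[Section 4.2]{Bre07}}]\label{PropGroves}
A finitely generated metabelian group which is not virtually nilpotent maps onto a non-elementary subgroup of $\Aff(K)$ for some field $K$.
\end{proposition}

\subsection{Mahler measure}
If $\lambda$ has minimal polynomial $a\prod_i(x-\lambda_i)$ over $\Z$, then $M(\lambda)=|a|\prod_i\max(1,|\lambda_i|)$. Lehmer's conjecture states that $M(\lambda)$ is bounded away from $1$ for $\lambda\ne0$ not a root of unity.

Let $\zeta\in K^\times$ have infinite order. We set $\beta(\zeta)=1-M(\zeta)^{-2}$ if $K$ has characteristic zero and $\zeta$ is an algebraic unit. In all other cases we set $\beta(\zeta)=1$. There is always a non-zero algebraic number $\lambda$, not a root of unity, such that
\begin{equation}\label{EqBeta}
\beta(\zeta)\ge\log M(\lambda).
\end{equation}
Indeed $1-e^{-2x}\ge x$ on $[0,\log2]$, so we can take $\lambda=\zeta$ if $\zeta$ is an algebraic unit with $M(\zeta)\le2$, and $\lambda=2$ otherwise.

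\subsection{Shannon entropy}
All our random variables take finitely many values. We write $\Ent$ for Shannon entropy and $\Inf$ for mutual information, with natural logarithms. If $Y$ and $Y'$ are independent and equally distributed conditionally on $E$, then two applications of Jensen's inequality give
\begin{equation}\label{EqCollision}
\Ent(Y\mid E)\ge-\log\Prob(Y=Y').
\end{equation}

\section{Large balls of torsion elements}\label{SecTorsion}

\subsection{Labelled tori}
Let $L$ be a group generated by $l_1,\dots,l_k$, and let $m\ge2$. Let $p$ and $q$ be positive integers with $p>kq$. Set $V=(\Z/p\Z)^m$, with standard basis $e_1,\dots,e_m$, and
$$\gamma=(q,q^2,\dots,q^m)\in\Z^m,\qquad v_j=j\gamma\bmod p\quad(1\le j\le k).$$
The first coordinates of the $v_j$ are pairwise distinct. Consider the graph with vertex set $V$ and an oriented edge $(v,i)$ from $v$ to $v+e_i$ for all $v$ and $i$. We call the edges $(v_j,1)$ \emph{special}. We set $\phi(v_j,1)=l_j$, and $\phi(v,i)=1$ on all other edges. Define permutations $s_1,\dots,s_m$ of $L\times V$, acting on the right, by
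$$(x,v)\cdot s_i=(x\,\phi(v,i),\,v+e_i).$$
Let $G=G(L;p,q)$ be the group generated by $S=\{s_1,\dots,s_m\}$. It is a subgroup of $L\wr V$.

Placing the generators of $L$ far apart in a wreath product is a classical device \cite{NN59}, and similar constructions are used for growth in \cite{BE15,SS26}. Distance alone is not enough here, because the powers of a short element travel around the whole torus. Lemma~\ref{LemSlab} deals with this point.

A word $w$ in $S^{\pm1}$ has an exponent vector $\overline w\in\Z^m$, and it defines a path starting at any given vertex $v$. Let $\hol_v(w)$ be the product of the labels $\phi$ along this path, where a label is inverted if its edge is crossed backwards. Then
$$(x,v)\cdot w=(x\hol_v(w),\,v+\overline w).$$
Let $N$ be the kernel of the action of $G$ on $V$, so that $G/N\simeq V$. Each $\hol_v$ induces a homomorphism from $N$ to $L$, and together they embed $N$ in $L^V$.

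\begin{lemma}\label{LemOnto}
We have $\hol_0(G')=\hol_0(N)=L$. Consequently $G$ is infinite, virtually abelian, polycyclic or of exponential growth if and only if $L$ has the same property. If $L\in\Sol_r$ then $G\in\Sol_{r+1}$.
\end{lemma}

\begin{proof}
The path of $[s_1,s_2]$ starting at $v_j$ is a square whose only special edge is $(v_j,1)$. So every special edge can be bypassed, and there is a word $w_j$ whose path goes from $0$ to $v_j$ and crosses no special edge. Then $\hol_0(w_j[s_1,s_2]w_j^{-1})=l_j$. The other assertions hold because $G/N$ is finite and abelian, while $N$ maps onto $L$ and embeds in $L^V$.
\end{proof}

\begin{lemma}\label{LemSlab}
For every $n\ge1$ we can choose $p$ and $q$ with the following property. If $H\le G$ is generated by $m-1$ elements of $B_S(n)$ and $v\in V$, then $\hol_v(H\cap N)\subset\langle l_j\rangle$ for some $j$.
\end{lemma}

\begin{proof}
For each tuple $(w_1,\dots,w_{m-1})$ of words of length at most $n$, choose a non-zero $\alpha\in\Z^m$ orthogonal to $\overline w_1,\dots,\overline w_{m-1}$. These vectors form a finite set $\mathcal A$ which depends only on $m$ and $n$. Put $C=n\max_{\alpha\in\mathcal A}\|\alpha\|_\infty$. Each $\alpha\cdot\gamma$ is a non-constant polynomial in $q$. So we can choose first $q$, and then $p>kq$, such that
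$$2C<|i\,\alpha\cdot\gamma|<p-2C\qquad(\alpha\in\mathcal A,\ 1\le i\le k).$$
For $\alpha\in\mathcal A$ and $v\in V$, consider the slab
$$\Sigma(\alpha,v)=\{u\in V:\ \alpha\cdot(u-v)\equiv c \bmod p\ \text{ for some integer } |c|\le C\}.$$
If it contains $v_j$ and $v_{j'}$, then $(j-j')\,\alpha\cdot\gamma$ is congruent to an integer of absolute value at most $2C$, which forces $j=j'$.

Now let $H$ be generated by $w_1,\dots,w_{m-1}$, and let $\alpha$ be the vector chosen for this tuple. Let $w$ be any concatenation of the words $w_i^{\pm1}$. A prefix of $w$ consists of some of these words followed by at most $n$ letters. Hence the path of $w$ starting at $v$ stays in $\Sigma(\alpha,v)$. This slab does not depend on $w$ and contains at most one special edge, which proves the lemma.
\end{proof}

\begin{corollary}\label{CorSmall}
With $p$ and $q$ as in Lemma~\ref{LemSlab}, any $m-1$ elements of $B_S(n)$ generate a virtually abelian subgroup of $G$. This subgroup is finite if every $l_j$ has finite order.
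\end{corollary}

\begin{proof}
If $H$ is such a subgroup, then $H\cap N$ has finite index in $H$ and embeds in a finite direct product of groups of the form $\langle l_j\rangle$.
\end{proof}

\subsection{The examples}

\begin{theorem}\label{ThTorsion}
For all $m\ge2$ and $n\ge1$, each of the classes $(i)$, $(ii)$ and $(iii)$ of Theorem~\ref{ThA} contains a group with a generating set $S$ of $m$ elements such that any $m-1$ elements of $B_S(n)$ generate a finite subgroup.
\end{theorem}

\begin{proof}
By Lemma~\ref{LemOnto} and Corollary~\ref{CorSmall}, it is enough to find in each case a group $L$ of the required kind, with derived length smaller by one, which is generated by finitely many involutions.

$(i)$: Take the infinite dihedral group $L=D_\infty\in\Sol_2$.

$(ii)$: The matrices
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\3&-1\end{pmatrix}$$
are involutions, and their product has determinant $1$ and trace $3$. Together with $-I$ they generate a metabelian group $Q$. The group $L=\Z^2\rtimes Q$ is polycyclic, has exponential growth and lies in $\Sol_3$. It is generated by these three matrices and the involutions $x\mapsto(1,0)-x$ and $x\mapsto(0,1)-x$.

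$(iii)$: Take $L=(\Z/2\Z)\wr D_\infty\in\Sol_3$. It is generated by three involutions, and its base group is not finitely generated.
\end{proof}

\begin{remark}
The groups of \cite{BC06} are generated by three involutions. We can achieve this too if we increase the derived length by one. Let $G=\langle x,y\rangle$ have a torsion ball of radius $2n$, and let $\tau\in G\wr(\Z/2\Z)$ exchange the two factors. The involutions $\tau$, $(x,x^{-1})\tau$ and $(y,y^{-1})\tau$ generate a group with a subgroup of index two which lies in $G\times G$ and maps onto $G$. The square of a product of at most $n$ of them has both coordinates in the ball of radius $2n$ of $G$, so it has finite order.
\end{remark}

\begin{theorem}\label{ThSemigroup}
For all $m\ge3$ and $n\ge1$ there are polycyclic and non-polycyclic groups of exponential growth in $\Sol_3$, with a generating set $S$ of $m$ elements, in which any $m-1$ elements of $B_S(n)$ generate a virtually abelian subgroup.
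\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemOnto} and Corollary~\ref{CorSmall} to the metabelian groups $L=\Z^2\rtimes\Z$, where $\Z$ acts by a matrix of determinant $1$ and trace $3$, and $L=(\Z/2\Z)\wr\Z$.
\end{proof}

\subsection{Optimality}

\begin{proposition}\label{PropOptimal}
If $G$ is generated by a finite set $S$ and $B_S(4)$ consists of torsion elements, then $G/G''$ is finite. Hence $G$ is finite if it lies in $\Sol_2$, and virtually abelian if it lies in $\Sol_3$.
\end{proposition}

\begin{proof}
The abelian group $G/G'$ is generated by finitely many torsion elements. So it is finite, and $G'$ is finitely generated. The group $G'/G''$ is generated by the conjugates of the commutators $[s,s']$ with $s,s'\in S$, and these are torsion elements. So it is finite too.
\end{proof}

A finitely generated soluble group which is virtually abelian is polycyclic and has polynomial growth, so this completes the proof of Theorem~\ref{ThA}. In our examples the orders of the elements of $B_S(n)$ grow with $n$. This cannot be avoided.

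\begin{proposition}\label{PropExponent}
For all $m,e\ge1$ there is $n$ with the following property. If a soluble group is generated by a set $S$ of $m$ elements and $g^e=1$ for all $g\in B_S(n)$, then the group is finite.
\end{proposition}

\begin{proof}
Let $F$ be free of rank $m$ and let $B=F/F^e$. Each $B/B^{(i)}$ is a finitely generated soluble torsion group, hence is finite. By the solution of the restricted Burnside problem \cite{HH56,Zel90,Zel91}, the finite soluble $m$-generated groups of exponent dividing $e$ have bounded order. So $B^{(i)}=B^{(i+1)}$ for some $i$. The preimage $R$ of $B^{(i)}$ in $F$ has finite index and satisfies $R=R'F^e$.

Let $N_n$ be the normal closure of $\{w^e:|w|\le n\}$ in $F$. Since $R$ is finitely generated and $F^e=\bigcup_nN_n$, we have $R=R'N_n$ for some $n$. In any soluble quotient of $F/N_n$ the image of $R$ is then perfect, hence trivial.
\end{proof}

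\section{Entropy}\label{SecEntropy}

\subsection{Random sums of powers}\label{SubSums}
In this subsection $K$ is a field, $\zeta\in K^\times$ has infinite order and $\beta=\beta(\zeta)$. Breuillard and Varj\'u \cite{BV20} bounded the Shannon entropy of $\sum_t\pm\zeta^t$ from below in terms of $M(\zeta)$. We need to allow random coefficients, and for this we first bound the probability that such a sum vanishes.

\begin{lemma}\label{LemSigns}
Let $A\subset\{0,\dots,N-1\}$. Let $X_t$, for $t\in A$, be independent and uniform in $\{\pm1\}$, and let $X_t=0$ for $t\notin A$. Then
$$\Prob\Big(\sum_tX_t\zeta^t=0\Big)\le e^{-\beta|A|/2}.$$
\end{lemma}

\begin{proof}
Call a sequence $X=(X_t)$ a \emph{solution} if $\sum_tX_t\zeta^t=0$. We may assume that $A\ne\emptyset$ and that a solution exists. Then $\zeta$ is algebraic over the prime field. As it has infinite order, $K$ has characteristic zero, and $\zeta$ is an algebraic unit because the extreme coefficients are $\pm1$.

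Let $\alpha_1,\dots,\alpha_r$ be the complex conjugates of $\zeta$ which lie in the open unit disc. Since $\zeta$ has norm $\pm1$, we have $\prod_i|\alpha_i|=M(\zeta)^{-1}$. The Blaschke product
$$B(x)=\prod_i\frac{x-\alpha_i}{1-\overline{\alpha_i}x}=\sum_{n\ge0}b_nx^n$$
has real coefficients and has modulus $1$ on the unit circle. Moreover $b_0^2=1-\beta$. For $0\le t<N$, set
$$f_t(x)=\sum_{n\ge0}X_{t+n}x^n,\qquad Y_t=\langle f_t,B\rangle,\qquad Z_t=\langle f_t,1-b_0B\rangle=X_t-b_0Y_t,$$
where the inner product is that of the Hardy space $H^2$. The number $Y_t=\sum_nb_nX_{t+n}$ is the $t$-th Fourier coefficient of $f_0\overline B$. Parseval's identity gives $\sum_tY_t^2\le|A|$, and therefore
\begin{equation}\label{EqEnergy}
\sum_{t<N}\Big(X_tZ_t-\frac{Z_t^2}2\Big)=\frac12\sum_{t<N}\big(X_t^2-b_0^2Y_t^2\big)\ge\frac{\beta|A|}2.
\end{equation}

The function $1-b_0B$ is orthogonal to $BH^2$, because $\langle Bf,1\rangle=b_0f(0)$ and $\langle Bf,B\rangle=f(0)$ for $f\in H^2$. Suppose that two solutions agree at all indices smaller than $t$. Then the difference of their polynomials $f_t$ vanishes at $\zeta$, hence at every $\alpha_i$, so it lies in $BH^2$. The two solutions thus have the same $Z_t$. In other words, there are real functions $U_t=U_t(X_0,\dots,X_{t-1})$, defined for all sequences $X$, which agree with $Z_t$ on solutions.

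Since $\cosh u\le e^{u^2/2}$, integrating over $X_{N-1},\dots,X_0$ in this order gives
$$\E\exp\sum_{t<N}\Big(X_tU_t-\frac{U_t^2}2\Big)\le1.$$
By \eqref{EqEnergy}, the random variable on the left is at least $e^{\beta|A|/2}$ on every solution. The result follows from Markov's inequality.
\end{proof}

The next proof compares one random sum with a lazier one by Fourier analysis, as is usual in Littlewood--Offord theory \cite{KKS95}.

\begin{proposition}\label{PropSums}
Let $d_t,\epsilon_t,\epsilon_t'$, for $0\le t<N$, be independent random variables. Assume that the $d_t$ are equally distributed in $K^\times$ and that the $\epsilon_t$ and $\epsilon_t'$ are uniform in $\{0,1\}$. Then
$$\Prob\Big(\sum_{t<N}(\epsilon_t-\epsilon_t')\,d_t\,\zeta^t=0\Big)\le e^{-\beta N/11}.$$
\end{proposition}

\begin{proof}
Let $\chi$ range over the compact dual of the discrete group $(K,+)$, with its Haar probability measure. Set $\sigma_\chi(x)=(1-\operatorname{Re}\chi(x))/2\in[0,1]$. Let $X_0,\dots,X_{N-1}$ be independent, equal to $1$ and to $-1$ with probability $1/8$ each and to $0$ otherwise. For $x\in K$ we have
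$$\E\chi((\epsilon_t-\epsilon_t')x)=1-\sigma_\chi(x),\qquad\E\chi(X_tx)=1-\sigma_\chi(x)/2.$$
We use $1-\sigma\le e^{-\sigma}\le1-\sigma/2$ for $\sigma\in[0,1]$, together with Jensen's inequality. The probability in the statement equals
\begin{align*}
\int\prod_t\big(1-\E\sigma_\chi(d_0\zeta^t)\big)\,d\chi
&\le\int\exp\Big(-\E\sum_t\sigma_\chi(d_0\zeta^t)\Big)\,d\chi\\
&\le\E\int\prod_t\big(1-\sigma_\chi(d_0\zeta^t)/2\big)\,d\chi.
\end{align*}
For each value of $d_0$, the last integral is the probability that $d_0\sum_tX_t\zeta^t=0$, and $d_0\ne0$. We condition on $A=\{t:X_t\ne0\}$ and apply Lemma~\ref{LemSigns}. This bounds the integral by
$$\E e^{-\beta|A|/2}=\Big(1-\frac{1-e^{-\beta/2}}4\Big)^N.$$
Finally $1-e^{-\beta/2}\ge(1-e^{-1/2})\beta\ge4\beta/11$, since $0\le\beta\le1$.
\end{proof}

\subsection{Conjugates of commutators}\label{SubComm}
Let $F$ be the free group on a finite set $S$, and let $\Com=\{[s,s']:s,s'\in S^{\pm1}\}$. Let $H$ be a proper subgroup of $F'$. Since $F'$ is generated by the conjugates of the elements of $\Com$, there are $g\in F$ and $c\in\Com$ with $gcg^{-1}\notin H$. We fix such a pair with $\ell=|g|$ minimal, and we call $\ell$ the \emph{depth} of $H$. Write $g=s_1\cdots s_\ell$ with $s_i\in S^{\pm1}$, and put $k=\max(\ell,1)$. For $0\le i<k$, set
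$$u_i=s_1\cdots s_i,\qquad g_i=u_i^{-1}g=s_{i+1}\cdots s_\ell,\qquad c_i=u_icu_i^{-1}.$$

\begin{lemma}\label{LemRotate}
For $0\le i<j<k$ we have $g_jc_ig_j^{-1}\in H$. For $0\le j<k$ we have $g_jc_jg_j^{-1}\notin H$.
\end{lemma}

\begin{proof}
The first assertion holds because $|g_ju_i|\le\ell-j+i<\ell$. For the second, note that the word $g_ju_j$ is obtained by permuting the letters of $g$. In a word of length $\ell$, an exchange of two adjacent letters takes the form
$$x\,ss'\,y=x[s,s']x^{-1}\cdot x\,s's\,y\qquad\text{with }|x|\le\ell-2,$$
so it multiplies the word on the left by an element of $H$. Thus $g_ju_j=ag$ with $a\in H$, and $g_jc_jg_j^{-1}=a(gcg^{-1})a^{-1}\notin H$.
\end{proof}

For $b\in\Com$ and $\epsilon=(\epsilon_0,\dots,\epsilon_{k-1})\in\{0,1\}^k$, define
$$\nu_b(\epsilon)=(u_{k-1}b^{\epsilon_{k-1}}u_{k-1}^{-1})\cdots(u_1b^{\epsilon_1}u_1^{-1})(u_0b^{\epsilon_0}u_0^{-1}).$$
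Since $u_i^{-1}u_{i-1}=s_i^{-1}$, we have
\begin{equation}\label{EqLength}
|\nu_b(\epsilon)|\le2(k-1)+4k\le6k.
\end{equation}

A first consequence is a form of Milnor's lemma \cite{Mil68}. We include the short proof; see \cite{Osi03,EM25} for related statements.

\begin{corollary}\label{CorMilnor}
Let $G$ be generated by a finite set $S$. If $G'$ is not finitely generated, then $h(G,S)\ge\frac16\log2$.
\end{corollary}

\begin{proof}
Let $R$ be the kernel of $F'\to G'$; it is normal in $F$. For $n\ge1$, let $H$ be generated by $R$ and by the elements $xbx^{-1}$ with $b\in\Com$ and $|x|<n$. Then $H$ is a proper subgroup of $F'$, of depth $k\ge n$. Suppose that $\nu_c(\epsilon)$ and $\nu_c(\epsilon')$ are equal in $G$ with $\epsilon\ne\epsilon'$, and let $j$ be the largest index at which $\epsilon$ and $\epsilon'$ differ. Then $c_j\in\langle c_0,\dots,c_{j-1}\rangle R$. After conjugation by $g_j$, this contradicts Lemma~\ref{LemRotate}. Hence $|B_S(6k)|\ge2^k$ for arbitrarily large $k$.
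\end{proof}

\subsection{The lower bound}\label{SubBound}
The group in the next theorem need not be soluble.

\begin{theorem}\label{ThAffine}
Let $G$ be generated by a finite set $S$, and let $\rho:G'\to\Aff(K)$ be a homomorphism with non-elementary image. Then $\rho(G')$ has a multiplier $\zeta$ of infinite order such that
$$h(G,S)\ge\beta(\zeta)/440.$$
\end{theorem}

\begin{proof}
We view $\rho$ as a homomorphism defined on $F'$. Some conjugate of an element $b\in\Com$ has a multiplier of infinite order. After composing $\rho$ with a conjugation by an element of $G$, we may assume that this conjugate is $b$ itself. Let $o\in K$ be the fixed point of $\rho(b)$, and set
$$H=\{x\in F':\rho(x)o=o\}.$$
This is a proper subgroup of $F'$ which contains $b$. We use the notation of Subsection~\ref{SubComm} for $H$. For $0\le j<k$, define a homomorphism $\rho_j$ on $F'$ by $\rho_j(x)=\rho(g_jxg_j^{-1})$. Each $\rho_j$ factors through $G'$. By Lemma~\ref{LemRotate},
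\begin{equation}\label{EqTriangle}
\rho_j(c_i)o=o\quad\text{for }i<j,\qquad\rho_j(c_j)o\ne o.
\end{equation}

\emph{Step 1: an element which is a homothety for many $\rho_j$.} For $\eta\in\{0,1\}^k$, consider
$$z=g^{-1}\nu_b(\eta)g=(g_{k-1}^{-1}b^{\eta_{k-1}}g_{k-1})\cdots(g_0^{-1}b^{\eta_0}g_0).$$
By \eqref{EqLength} we have $|z|\le8k$. The map $\rho_j(g_i^{-1}bg_i)$ is the image under $\rho$ of the conjugate of $b$ by $g_jg_i^{-1}=u_j^{-1}u_i$. This conjugator is trivial if $i=j$ and has length less than $\ell$ otherwise. In both cases the conjugate lies in $H$. So $\rho_j(z)$ fixes $o$ for every $j$.

Let $\zeta_j$ be the multiplier of $\rho_j(z)$. Changing $\eta_j$ multiplies or divides $\zeta_j$ by the multiplier of $\rho(b)$, which has infinite order. So for each $j$, the number $\zeta_j$ has infinite order for at least half of the choices of $\eta$. By averaging, we can fix $\eta$ such that
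$$J=\{j:\zeta_j\text{ has infinite order}\}$$
has at least $k/2$ elements. Let $\zeta$ be one of the $\zeta_j$, $j\in J$, with $\beta(\zeta_j)$ minimal.

\emph{Step 2: moving the fixed points.} For $\epsilon\in\{0,1\}^k$, set
$$z(\epsilon)=\nu_c(\epsilon)\,z\,\nu_c(\epsilon)^{-1}.$$
Then $|z(\epsilon)|\le20k$. The map $\rho_j(z(\epsilon))$ has multiplier $\zeta_j$ and fixes the point $\rho_j(\nu_c(\epsilon))o$. Put $T=\rho_j(c_{k-1}^{\epsilon_{k-1}}\cdots c_{j+1}^{\epsilon_{j+1}})$. By \eqref{EqTriangle}, this fixed point is
$$T\rho_j(c_j)^{\epsilon_j}o=a_j(\epsilon)+\epsilon_j\,d_j(\epsilon),$$
where $a_j(\epsilon)=To$ and $d_j(\epsilon)=T\rho_j(c_j)o-To\ne0$. Both $a_j(\epsilon)$ and $d_j(\epsilon)$ depend only on $\epsilon_{j+1},\dots,\epsilon_{k-1}$.

\emph{Step 3: counting.} Let $\epsilon^0,\dots,\epsilon^{N-1}$ be independent and uniform in $\{0,1\}^k$, and let $W$ be the image in $G'$ of $z(\epsilon^0)\cdots z(\epsilon^{N-1})$. Then $W\in B_S(20kN)$. For $0\le j\le k$, let $E_j$ be the family of all bits $\epsilon_i^t$ with $i\ge j$; the family $E_k$ is empty. For $j\in J$, formula \eqref{EqProduct} gives
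$$Y_j:=\frac{\rho_j(W)(0)}{1-\zeta_j}=\sum_{t<N}\big(a_j(\epsilon^t)+\epsilon_j^t\,d_j(\epsilon^t)\big)\zeta_j^t.$$
So $Y_j$ is a function of $W$, and it is also a function of $E_j$.

Let $Y_j'$ be obtained from $Y_j$ by keeping $E_{j+1}$ and replacing the bits $\epsilon_j^t$ by independent copies. The terms $a_j(\epsilon^t)$ cancel in $Y_j-Y_j'$. The variables $d_j(\epsilon^t)$ are independent, equally distributed, and independent of the bits with index $j$. Proposition~\ref{PropSums} and \eqref{EqCollision} therefore give
$$\Ent(Y_j\mid E_{j+1})\ge\beta(\zeta)N/11.$$
By the chain rule and the data processing inequality,
\begin{align*}
\log|B_S(20kN)|\ge\Ent(W)&=\sum_{j<k}\Inf(W;E_j\mid E_{j+1})\\
&\ge\sum_{j\in J}\Inf(Y_j;E_j\mid E_{j+1})\\
&=\sum_{j\in J}\Ent(Y_j\mid E_{j+1})\ \ge\ \frac{kN\beta(\zeta)}{22}.
\end{align*}
We divide by $20kN$ and let $N$ tend to infinity.
\end{proof}

\begin{corollary}\label{CorThree}
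Let $G\in\Sol_3$ be generated by a finite set $S$. Unless $G$ is polycyclic with $G'$ and $G/G''$ both virtually nilpotent, there is a non-zero algebraic number $\lambda$, not a root of unity, such that
$$h(G,S)\ge\frac1{440}\log M(\lambda).$$
\end{corollary}

\begin{proof}
If $G'$ is not finitely generated, apply Corollary~\ref{CorMilnor} and take $\lambda=2$. If $G'$ is finitely generated and not virtually nilpotent, apply Proposition~\ref{PropGroves} to the metabelian group $G'$, and then Theorem~\ref{ThAffine} and \eqref{EqBeta}.

In the remaining case $G'$ is finitely generated, soluble and virtually nilpotent, so $G$ is polycyclic. By assumption $G/G''$ is then not virtually nilpotent, and we argue as in \cite{BV20}. Proposition~\ref{PropGroves} maps $G$ onto a non-elementary subgroup of some $\Aff(K)$. Some $s\in S$ has a multiplier $\zeta$ of infinite order, and some $s'\in S$ moves the fixed point of $s$. Consider a product of $N$ independent factors, each equal to $s$ or to $s'ss'^{-1}$ with probability $1/2$. By \eqref{EqProduct}, \eqref{EqCollision} and Proposition~\ref{PropSums} with constant $d_t$, its Shannon entropy is at least $\beta(\zeta)N/11$. Hence $h(G,S)\ge\beta(\zeta)/33$, and we conclude by \eqref{EqBeta}.
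\end{proof}

\begin{remark}\label{RemOpen}
By Lemma~\ref{LemOnto}, the corollary applies to the groups constructed for Theorem~\ref{ThSemigroup}. It does not apply to every group of exponential growth in $\Sol_3$. Let $\varphi$ be the golden ratio and let $D$ be the group of signed permutation matrices of size two. For
$$G=\Z[\varphi]^2\rtimes(\langle\varphi\rangle\times D),$$
the group $G'$ is virtually abelian and $G/G''$ is virtually cyclic. We do not know a uniform bound for the groups of exponential growth in case $(ii)$ of Theorem~\ref{ThC}, even under Lehmer's conjecture.
\end{remark}

\end{document}
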